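# Ising models with friction at finite velocity: exact correlation lengths and two different anisotropy exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two driven Ising models with magnetic friction, the sheared square lattice (1+1d) and a pair of sliding planes (2d), have been assigned to one universality class with anisotropy exponent θ = 3. We calculate their correlation lengths from the spin-flip dynamics, in the thermodynamic limit and at large finite velocity $v$. For distances $\varepsilon\ge v^{-1/20}$ above the infinite-velocity critical point, we prove that the steady state is unique and obtain its structure factor with a controlled error. Both models have $\xi_\perp\propto\varepsilon^{-1/2}$. Along the motion we find $\xi_\parallel\propto v\varepsilon^{-3/2}$ for 1+1d and $\xi_\parallel\propto v\varepsilon^{-1/2}$ for 2d, with exact amplitudes. In this range, therefore, θ = 3 for the first model and θ = 1 for the second. A further theorem, valid at every finite velocity and up to the critical point, excludes θ = 3 with mean field relaxation for the 2d model.

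## I. INTRODUCTION

Magnets that slide past each other dissipate energy through their spin fluctuations. Kadau, Hucht and Wolf [1] introduced an Ising model for this effect, and Hucht [2] found its critical temperature at infinite velocity in several geometries. Later work treated Potts spins [3], finite chains [4] and memory times of sliding chains [5].

Angst, Hucht and Wolf [6] examined the anisotropy of the transition in the 1+1d and 2d geometries. At $v=\infty$, their simulations and a zero mode field theory gave $\xi_\perp\propto L_\parallel^{1/3}$ on a critical cylinder. From this they inferred $\nu_\parallel=3/2$, $\nu_\perp=1/2$ and $\theta=\nu_\parallel/\nu_\perp=3$ for both models. Finite velocities were simulated for 1+1d, and the conclusion was carried over to 2d by a universality argument. Three-dimensional systems were studied in a similar way in Ref. [7].

For continuum fields in uniform shear, anisotropic scaling goes back to de Gennes [8] and to Onuki and Kawasaki [9]. Ikeda and Nakano [10] recently obtained θ = 3 from a Gaussian fixed point with upper critical dimension two. Lattice simulations have given both θ ≈ 3 [11] and values near one [12]. We know of no derivation of these exponents from the lattice dynamics at finite velocity, and of no calculation of $\xi_\parallel$ for the sliding planes.

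Here we give both, with proofs. They confirm θ = 3 for the 1+1d model and add its amplitudes. For the 2d model they give a different exponent from Ref. [6]. The exponents are established in a temperature window that closes in on the critical point as a power of $1/v$. Inside the remaining interval we prove only inequalities.

Section II defines the models. Section III treats large velocities first and arbitrary velocities second. The estimates are proved in the appendices.

## II. MODELS

Spins $\sigma_z=\pm1$ occupy sites $z=(x,n)$, where $n$ labels a subsystem and $x\in\mathbb Z^D$.

- In the **1+1d** model the subsystems are chains: $D=1$ and $n\in\mathbb Z$. The perpendicular coordinate is $Y=n$.
- In the **2d** model they are two planes: $D=2$ and $n\in\{0,1\}$. The perpendicular coordinate is $Y=x_2$.

At time $t$, the *partners* of $(x,n)$ are the sites $(x+(n'-n)\Delta(t)e_1,\,n')$ in the adjacent subsystems $n'$, where $\Delta(t)=\lfloor vt\rfloor$. Their number is $f=2$ for 1+1d and $f=1$ for 2d.

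Let $J,J_{\rm b}>0$ be the couplings within and between subsystems, and put $K=J/T$ and $\lambda=\tanh(J_{\rm b}/T)$. Up to the unit of time, the multiplicative flip rate of Refs. [2,6] is

$$c_z=c_z^0\prod_{\text{partners }z'}(1-\lambda\sigma_z\sigma_{z'}),\qquad c_z^0=\prod_{|x'-x|=1}\bigl(1-\sigma_z\sigma_{(x',n)}\tanh K\bigr).\tag{1}$$

The generator is $L_t=\sum_zc_z\nabla_z$, where $\nabla_zF$ is the change of $F$ when $\sigma_z$ is flipped. A steady state is a solution defined for all $t\in\mathbb R$.

Our results are expressed through equilibrium properties of isolated subsystems. Let $P_t$ be the dynamics with rates $c_z^0$, and $\mu$ the product of the zero-field Gibbs states. Within one subsystem define

$$\Phi_k(t)=\sum_xe^{ikx_2}\mu(\sigma_0P_t\sigma_x),\qquad R_k=-\Phi_k',\qquad\chi_0=\Phi_0(0).$$

For chains the phase factor is absent. The function $\rho=R_0/\chi_0$ is a probability density on $t\ge0$ (Appendix A). We call its mean $\tau_1$ and its standard deviation $\tau_2$. For a plane, $\xi_0$ is the second moment correlation length, defined by $\Phi_k(0)=\chi_0(1-\xi_0^2k^2+\dots)$.

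Put

$$a=f\lambda\chi_0,\qquad\varepsilon=1-a.$$

The equation $a=1$ defines $T_{\rm c}(\infty)$ [2]. For $J=J_{\rm b}=1$ it gives $3.46591\ldots$ (1+1d) and $4.05878\ldots$ (2d). Near this temperature $\varepsilon$ is proportional to the reduced temperature. The subsystems are paramagnetic there, so $\chi_0,\xi_0,\tau_1,\tau_2$ stay finite and positive.

We observe the driven system at $t=0$, when the lattice is undeformed. Its structure factor is

$$S(q,k)=\sum_z\langle\sigma_o\sigma_z\rangle\,e^{i(qx_1/v+kY)},$$

where $o=(0,0)$. In the 2d model we average over $o=(0,0)$ and $(0,1)$. We set $\chi=S(0,0)$ and use the second moment lengths

$$\xi_\parallel^2=-\frac{v^2\,\partial_q^2S(0,0)}{2\chi},\qquad\xi_\perp^2=-\frac{\partial_k^2S(0,0)}{2\chi}.$$

Finally, $m(t)$ is the magnetization a time $t$ after an all-plus start, maximized over the site and the starting time.

## III. RESULTS

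### A. Determination of θ at large finite velocity

Define

$$\hat R_k(\omega)=\int_0^\infty R_k(t)e^{i\omega t}dt,\qquad\hat\Phi_k(\omega)=2\int_0^\infty\Phi_k(t)\cos(\omega t)\,dt,$$

and

$$S_*(q,k)=\int\frac{d\omega}{2\pi}\,\hat\Phi_k(\omega)\,|W(\omega)|^2,\qquad W(\omega)=\sum_{j\ge0}\ \sum_{n_1,\dots,n_j}\ \prod_{l=1}^j\lambda\hat R_k(\omega-qn_l).\tag{2}$$

The inner sum runs over walks from $n_0=0$ between adjacent subsystems. In the 1+1d model each walk carries an additional factor $e^{ikn_j}$. The series converges for $a<1$.

**Theorem 1.** Fix $T_1>T_{\rm c}(\infty)$. There are constants $v_0$ and $C$ such that the following holds for $v\ge v_0$, $T\le T_1$ and $\varepsilon\ge v^{-1/20}$.

(a) The steady state is unique, and $m(t)$ decays exponentially at a rate of at least $\varepsilon/C$.

(b) For $|q|\le1$ and all $k$,
$$|S(q,k)-S_*(q,k)|\le Cv^{-1/4}\varepsilon^{-3}.$$

(c) As $\varepsilon\to0$, uniformly in $v\ge\varepsilon^{-20}$, we have $\chi\sim\chi_0/\varepsilon$ and

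$$\text{1+1d:}\qquad\xi_\parallel\sim\frac{v\tau_1}{2}\,\varepsilon^{-3/2},\qquad\xi_\perp\sim(2\varepsilon)^{-1/2},\tag{3}$$

$$\text{2d:}\qquad\xi_\parallel\sim\frac{v\tau_2}{\sqrt8}\,\varepsilon^{-1/2},\qquad\xi_\perp\sim\xi_0\,\varepsilon^{-1/2}.\tag{4}$$

Here $\sim$ means that the ratio tends to one. Thus $\xi_\parallel/\xi_\perp^3\sim\sqrt2\,v\tau_1$ in the 1+1d model, whereas $\xi_\parallel/\xi_\perp\sim v\tau_2/(\sqrt8\,\xi_0)$ in the 2d model.

Equation (2) explains the difference. A perturbation hops between subsystems with waiting time density $\rho$ and survives about $1/\varepsilon$ hops. In the 1+1d model it reaches rows with $|n|$ of order $\varepsilon^{-1/2}$, which carry it a distance of order $v\varepsilon^{-3/2}$. In the 2d model it alternates between two velocities, so it spreads only diffusively about the mean drift. This is Taylor dispersion [13].

Parts (a) and (b) are proved in Appendices A–D. Appendix D also shows that the second moments of $S$ and $S_*$ agree asymptotically. It remains to calculate those of $S_*$.

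*Perpendicular direction.* At $q=0$ we have $W=(1-\lambda_k\hat R_k)^{-1}$, with $\lambda_k=2\lambda\cos k$ for 1+1d and $\lambda_k=\lambda$ for 2d. Since $\hat\Phi_k=2\,{\rm Im}\hat R_k/\omega$, the integrand in Eq. (2) equals $(2/\omega)\,{\rm Im}(\hat R_kW)$. The Kramers–Kronig relation then gives

$$S_*(0,k)=\frac{\Phi_k(0)}{1-\lambda_k\Phi_k(0)}.\tag{5}$$

Hence $S_*(0,0)=\chi_0/\varepsilon$. The squared perpendicular length is $a/(2\varepsilon)$ for 1+1d and $\xi_0^2/\varepsilon$ for 2d.

*Parallel direction.* Set $k=0$ and $g(\omega)=a\int_0^\infty\rho(t)e^{i\omega t}dt$. The derivatives of $g$ are bounded, and Appendix A shows that

$${\rm Re}\,g\ge0,\qquad|1-g(\omega)|\ge c\,[\varepsilon+\min(|\omega|,1)].\tag{6}$$

These bounds justify dominated convergence after the substitution $\omega=\varepsilon y/\tau_1$. Under this substitution $1-g\sim\varepsilon(1-iy)$ and $\hat\Phi_0\sim2\chi_0\tau_1$. We will also use

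$$I_j=\int\frac{dy}{2\pi}\frac{(1-iy)^{-j}}{1+y^2}=2^{-j-1}.$$

In the 1+1d model, a walk with waiting times $t_l$ has the phase $\exp(-iq\sum_ln_lt_l)$. Averaged over its $\pm1$ steps, the sum $\sum_ln_lt_l$ has mean zero and mean square $\sum_l(t_l+\dots+t_j)^2$. Summing over $j$ and $l$ gives, at $q=0$,

$$W=\frac1{1-g},\qquad\partial_qW=0,\qquad\partial_q^2W=W\,\partial_\omega^2W=W\,(g''W^2+2g'^2W^3).$$

The last term dominates, and $g'(0)=ia\tau_1$. Therefore

$$-\partial_q^2S_*(0,0)=-2\int\frac{d\omega}{2\pi}\,\hat\Phi_0|W|^2\,{\rm Re}\,\partial_\omega^2W\sim\frac{8\chi_0\tau_1^2}{\varepsilon^4}I_3=\frac{\chi_0\tau_1^2}{2\varepsilon^4}.$$

Division by $2\chi_0/\varepsilon$ gives Eq. (3).

In the 2d model the walk alternates, so $W=[1+g(\omega-q)]/[1-g(\omega)g(\omega-q)]$. After a shift of $\omega$ by $q/2$, the integrand in Eq. (2) is $B/|\Xi|^2$ with

$$B=\hat\Phi_0(\omega+\tfrac q2)\,|1+g(\omega-\tfrac q2)|^2,\qquad\Xi=1-g(\omega+\tfrac q2)\,g(\omega-\tfrac q2).$$

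The function $\Xi$ is even in $q$. At $q=0$ we have $|\Xi|\ge|1-g|$ and $\partial_q^2\Xi=(g'^2-gg'')/2$, which equals $a^2\tau_2^2/2$ at $\omega=0$. The derivative $\partial_q^2B$ is bounded and integrable, so it contributes only $O(1/\varepsilon)$. This leaves

$$-\partial_q^2S_*(0,0)\sim\int\frac{d\omega}{2\pi}\,\frac{2B}{|\Xi|^2}\,{\rm Re}\,\frac{\partial_q^2\Xi}{\Xi}\sim\frac{\chi_0\tau_2^2}{\varepsilon^2}I_1=\frac{\chi_0\tau_2^2}{4\varepsilon^2},$$

which gives Eq. (4).

### B. The 2d model at arbitrary velocity

One might suppose that the 2d model crosses over to the strongly anisotropic mean field class closer to its critical point. The next result excludes this.

**Theorem 2.** In the 2d model, the following holds for all $v\ge0$ and $T>0$, with numerical constants $C,c>0$.

(a) If $t\ge1$ and $|x_1-x_1'|\ge C(1+v)t$, every steady state satisfies
$$|\langle\sigma_z\sigma_{z'}\rangle|\le C\,[m(t)+e^{-t}].$$
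In particular, if $m$ decays with time constant $\tau$, the decay length along the motion is at most $C(1+v)\max(\tau,1)$.

(b) The temperatures at which $m$ decays exponentially form an open set. Take any other temperature, for example a boundary point of this set. On a cylinder of large circumference $L_\parallel$, the quantity corresponding to $m(t)$ is then at least $c(1+v)L_\parallel^{-2}$ at time $t=L_\parallel/[C(1+v)]$.

*Proof.* We use the coupling and the propagation bounds of Appendix A 1, which hold for all $v$ and $T$.

(a) Couple the steady state to a copy started from all plus at time $-t$. Each spin differs between the two with probability at most $m(t)$. In the plus copy, the two spins are determined by disjoint sets of clocks, except with probability $Ce^{-t}$. Their correlation in that copy is therefore at most $m(t)^2+Ce^{-t}$.

(b) The criterion following Eq. (A2) gives openness. It also gives $m(t)\ge c/[(1+v)t^2]$ for all $t\ge1$ whenever the decay is not exponential. At the stated time, a spin on the cylinder can be coupled to one in the infinite system with failure probability $Ce^{-t}$. ∎

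Mean field relaxation means that $\tau$ is inversely proportional to the reduced temperature. Part (a) then forces $\nu_\parallel\le1$. Likewise, with relaxational dynamics the zero mode theory of Ref. [6] has a critical relaxation time proportional to $L_\parallel^{2/3}$. It would give a magnetization of at most $\exp(-cL_\parallel^{1/3})$ at the time in part (b), so it cannot hold for the 2d model at any fixed finite $v$.

Theorems 1(a) and 2(a) also bound the exponential decay length of the 2d model by $Cv/\varepsilon$ in our window. The failure of $\nu_\parallel=3/2$ is thus not caused by our use of second moments.

These findings do not conflict with the simulations of Ref. [6]. In both models $\xi_\parallel$ is proportional to $v$. When $v\to\infty$ at fixed $L_\parallel$, it exceeds the circumference at every temperature considered, so the cylinder data cannot distinguish Eq. (3) from Eq. (4). The geometric argument that identifies the two models includes a reversal of every second double chain, which does not preserve distances along the motion.

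## IV. CONCLUSION

We have derived the structure factor of two Ising models with friction from their microscopic dynamics at finite velocity. For $v^{-1/20}\le\varepsilon\ll1$, the 1+1d model has $(\nu_\parallel,\nu_\perp)=(3/2,1/2)$ and the 2d model has $(1/2,1/2)$. All amplitudes are given by properties of one chain or plane in equilibrium. For the 2d model, $\nu_\parallel=3/2$ is incompatible with mean field relaxation at every finite velocity.

The exponent $1/20$ has not been optimized. We have not determined the limiting exponents at fixed $v$, nor proved that an ordered phase exists there.

A heuristic Ginzburg criterion suggests what happens beyond our window. The ratio $\chi/(\varepsilon\xi_\parallel\xi_\perp)$ is of order $1/v$ in the 1+1d model, in line with the marginality found in Ref. [10]. In the 2d model it is of order $1/(v\varepsilon)$. We therefore conjecture that the sliding planes cross over to ordinary two-dimensional Ising behavior at distances of order $1/v$ from their critical point.

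## Appendix A: Preliminaries

Except in part 1, the hypotheses of Theorem 1 are assumed. Positive constants $C,c,\kappa$ depend only on $J,J_{\rm b},T_1$, and $C,c$ may change from line to line. We put

$$h=v^{-1/4},\qquad\ell=vh,\qquad\delta=h/\varepsilon.$$

Note that $\delta/\varepsilon\le v^{-3/20}$.

### 1. Coupling and speed of propagation

The rates (1) are bounded and attractive. We drive all copies of the system with the same Poisson clocks, in the standard way that preserves the order of configurations [14]. Then $m(t)$ is the largest probability that the all-plus and all-minus copies differ at a site.

If two copies initially differ at one site $y$, the set $\mathcal D(t)$ where they differ later is called the *damage*. Let $\bar N(t)$ be the supremum of $\mathbb E|\mathcal D|$ after a time $t$, over $y$, the initial configuration and the starting time. Interpolating between ordered configurations one spin at a time gives

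$$\bar N(t+t')\le\bar N(t)\bar N(t').$$

Influence travels only along bonds that are present when a clock rings. The expected number of such paths of duration $t$ and at least $j$ steps, starting or ending at a given site, is at most $e^{Ct-j}$. In particular $\bar N(t)\le e^{Ct}$. A path with $j$ steps during $[-t,0]$ has displacement

$$|Y|\le j,\qquad|x_1|\le j(vt+1)\ \ \text{(1+1d)},\qquad|x_1|\le j+vt+1\ \ \text{(2d)}.\tag{A1}$$

The last bound holds because successive crossings between the planes contribute the monotone function $\Delta$ with alternating signs. Other time intervals reduce to this one by relabeling the sites.

Up to an error $e^{-t}$, influence is therefore confined to $V(t)=C(1+v)(1+t)^{f+1}$ sites. Consequently

$$\bar N(t)\le V(t)m(t)+e^{-t},\qquad m(t)\le V(t)\bar N(t)+e^{-t}.\tag{A2}$$

If $V(t)m(t)<1/2$ for one $t\ge1$, then $\bar N(t)<1$, so $\bar N$ and $m$ decay exponentially. The converse is clear. At fixed $t$ this condition is open in the parameters. It is the finite-size criterion of Aizenman and Holley [15].

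### 2. Isolated subsystems

For $b\in[0,1]$, let $L^b$ and $P_t^b$ be the generator and semigroup with rates $c_z^0(1-\lambda b\sigma_z)^f$. They describe independent subsystems in the field $H=f\,{\rm artanh}(\lambda b)$. Denote the Gibbs state by $\mu_b$ and its magnetization by $M(b)$.

**Lemma 1.** We have $M(b)\le ab$. Under $P^b_t$, the damage created at $y$ stays in its subsystem and satisfies, uniformly in $b$,

$$\mathbb P(z\in\mathcal D(t))\le Ce^{-\kappa(t+|z-y|)}.\tag{A3}$$

*Proof.* In a finite box, the zeros of the partition function in $e^{2H}$ lie on the unit circle, at points $e^{i\vartheta}$ [16]. Hence $M/\tanh H$ is the average over these zeros of

$$\frac{\cosh^2H}{\sinh^2H+\sin^2(\vartheta/2)}.$$

This expression is largest at $H=0$. Thus $M\le\chi_0\tanh H\le ab$.

For Eq. (A3) we use three known results.

- Above the critical temperature of the subsystem, in zero field, the influence of the boundary of a box on its central spin decays exponentially with the size of the box [17].
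- This influence is largest in zero field [18].
- For attractive reversible dynamics, such decay implies exponential convergence to equilibrium, uniformly in the initial state [19].

The criterion of part 1 applies also to $P^b_t$. By compactness it gives $\bar N(t)\le Ce^{-ct}$ uniformly in $b$ and $T$. Combining this with the path bound $e^{Ct-|z-y|}$ proves Eq. (A3). ∎

Reversibility gives

$$-\tfrac{d}{dt}\,\mu(\sigma_0P_t\sigma_x)=-\mu\bigl(\sigma_0c_0^0\,\nabla_0P_t\sigma_x\bigr).\tag{A4}$$

The right side is nonnegative because $P_t\sigma_x$ is increasing. Hence $|R_k|\le R_0\le Ce^{-\kappa t}$.

By the spectral theorem, $\rho(t)=\int\gamma e^{-\gamma t}\,\pi(d\gamma)$ for a probability measure $\pi$ on $[\kappa,\infty)$ with mean $\rho(0)\le C$. It follows that $c\le\tau_1\le\tau_2\le C$ and

$$g(\omega)=a\int\frac{\gamma\,\pi(d\gamma)}{\gamma-i\omega},\qquad\hat\Phi_0(\omega)=\chi_0\int\frac{2\gamma\,\pi(d\gamma)}{\gamma^2+\omega^2}.$$

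At least half the mass of $\pi$ lies in $[\kappa,2\rho(0)]$. So $|{\rm Im}\,g|\ge c|\omega|$ for $|\omega|\le1$, and ${\rm Re}(1-g)\ge c$ for $|\omega|\ge1$. Together with $0\le{\rm Re}\,g\le a$, this proves Eq. (6).

### 3. Averaging over the motion

We say that a function $F$ has *size* $(u,u')$ if $F={\rm const}+\sum_\alpha F_\alpha$, where $F_\alpha$ depends on a finite set $\Lambda_\alpha$ of spins and, for each $p\ge0$,

$$\sum_\alpha|\Lambda_\alpha|^p\|F_\alpha\|_\infty\le C_pu,\qquad\sup_z\sum_{\alpha:\,z\in\Lambda_\alpha}|\Lambda_\alpha|^p\|F_\alpha\|_\infty\le C_pu'.$$

We allow $u=\infty$. The definition implies $\sum_z\|\nabla_zF\|_\infty\le Cu$ and $\|\nabla_zF\|_\infty\le Cu'$.

The generators $L_s$ and $L^b$ preserve size. Indeed, they turn $F_\alpha$ into $|\Lambda_\alpha|$ terms, each involving a bounded number of additional spins.

The semigroup $P_t^b$ multiplies size by $e^{-\kappa t}$. To see this, set all spins at distance more than $r$ from $\Lambda_\alpha$ to plus in $P_t^bF_\alpha$, and telescope in $r$. By Eq. (A3), the $r$th term is bounded by $C|\Lambda_\alpha|^2(1+r)^De^{-\kappa(t+r)}\|F_\alpha\|_\infty$. It depends on at most $|\Lambda_\alpha|(2r+1)^D$ spins.

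An overline denotes the average over the bond positions during $[s,s+h]$, with the spins held fixed. Each value of $\Delta$ has weight at most $1/\ell$ in this average.

We use the perturbed test function method [20]. For $G_s=P^b_{t-s}F$, put

$$\Gamma_s=\int_0^h(1-r/h)\,L_{s+r}G_s\,dr.$$

Differentiation gives

$$(\partial_s+L_s)(G_s+\Gamma_s)=(\bar L_s-L^b)G_s+\mathcal E_s,\tag{A5}$$

$$\mathcal E_s=\int_0^h(1-r/h)\,(L_sL_{s+r}-L_{s+r}L^b)\,G_s\,dr.$$

If $F$ has size $(u,u')$, then $\Gamma_s$ and $\mathcal E_s$ have size $he^{-\kappa(t-s)}(u,u')$. Their supremum norms are at most $Chue^{-\kappa(t-s)}$.

## Appendix B: Self-averaging

Set $t_0=\kappa^{-1}\ln v$, $j_*=\lceil\varepsilon^{-1}\ln v\rceil$ and $t_*=(j_*+1)t_0$.

**Lemma 2.** Start the process from any configuration, allowing one spin to be reset once along the way. If $F$ has size $(1,1/\ell)$, then at any time $t$ at least $t_*$ after the start,

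$$\mathbb E\bigl[\,|F(\sigma(t))-\mu(F)|-C\delta\,\bigr]_+\le e^{-cv^{1/4}}.$$

The same bound holds for the supremum of $|F-\mu(F)|$ over all configurations lying between two ordered processes of this kind.

*Proof.* For $\varsigma=\pm$, define

$$\varphi_z^\varsigma(\sigma,s)=\varsigma\,\overline{\prod_{\text{partners }z'}(1+\varsigma\lambda\sigma_{z'})},\qquad\varphi^\varsigma(b)=\varsigma(1+\varsigma\lambda b)^f.$$

The function $\varphi_z^\varsigma$ is increasing and has size $(1,1/\ell)$. The partners lie in different subsystems, so $\mu_b(\varphi_z^\varsigma)=\varphi^\varsigma(M(b))$. Also $d\varphi^\varsigma/db\ge\lambda(1-\lambda)$. For increasing $G$,

$$(\bar L_s-L^b)G=\sum_zc_z^0\,|\nabla_zG|\,\bigl[\varphi_z^{-\sigma_z}-\varphi^{-\sigma_z}(b)\bigr].\tag{B1}$$

Let $X(b,r)$ be the supremum of $\mathbb E[\varphi_z^\varsigma(\sigma(s),s)-\varphi^\varsigma(b)]_+$ over $z$, $\varsigma$ and all times $s$ at least $r$ after the start.

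Take an increasing $F$ of size $(1,1/\ell)$ and a time $t$ at least $r+t_0$ after the start. The function $G_s=P^b_{t-s}F$ is increasing, and $G_{t-t_0}=\mu_b(F)+O(1/v)$. Integrating Eq. (A5) along the trajectory and using Eq. (B1) gives

$$F(\sigma(t))\le\mu_b(F)+Ch+C\int_{t-t_0}^t\sum_{z,\varsigma}\|\nabla_zG_s\|_\infty\,[\varphi_z^\varsigma-\varphi^\varsigma(b)]_+\,ds+\mathcal M.$$

A reset contributes at most $C/\ell$, which is absorbed in $Ch$. The martingale $\mathcal M$ has jumps and predictable quadratic variation at most $C/\ell$. Freedman's inequality [21] therefore gives $\mathbb P(\mathcal M>y)\le\exp[-c\ell y^2/(1+y)]$. Since $\ell h^2=v^{1/4}$, we obtain

$$\mathbb E[F(\sigma(t))-\mu_b(F)-Ch]_+\le CX(b,r)+Ce^{-cv^{1/4}}.\tag{B2}$$

Apply this to $F=\varphi_z^\varsigma$ and use $M(b)\le ab$. For a constant $C_1$,

$$X(ab+C_1h,\ r+t_0)\le CX(b,r)+Ce^{-cv^{1/4}}.$$

We iterate from $X(1,0)=0$. The iterates of $b$ stay in $[0,1]$ because $h\ll\varepsilon$. After $j_*$ steps we have $b\le C\delta$ and $X\le C^{j_*}e^{-cv^{1/4}}$. The prefactor can be absorbed because $j_*\ll v^{1/4}$.

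The monotone coupling of $\mu$ and $\mu_b$ gives $\mu_b(F)-\mu(F)\le Cb$. One more use of Eq. (B2) now proves the required upper bound for increasing $F$. The lower bound follows by spin reversal.

A general real $F$ is the difference $(F+F_2)-F_2$, where $F_2=\frac12\sum_z\|\nabla_zF\|_\infty\sigma_z$. Both parts are increasing and have size $(1,1/\ell)$. For increasing functions, the extremes between two ordered configurations are attained at those configurations. This proves both claims. ∎

## Appendix C: Spreading of damage

At time $s_0$, take a configuration $\eta$ and set the spin at $y=(0,n_y)$ to plus in one copy and to minus in another. We consider two cases:

- **(W)** $\eta$ is an arbitrary fixed configuration.
- **(S)** $\eta$ is drawn from a steady state.

The norm $\|\cdot\|_2$ is the $L^2$ norm over $\eta$. Let $\mathbf p\cdot x=qx_1/v+kx_2$, omitting the last term for chains, and define

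$$\psi_n(t)=\sum_xe^{i\mathbf p\cdot x}\,\mathbb P\bigl((x,n)\in\mathcal D(t)\mid\eta\bigr),\qquad N(t)=\mathbb E\bigl[\,|\mathcal D(t)|\mid\eta\,\bigr].$$

Let $\psi^0(u)$ be the corresponding sum for an isolated subsystem after a time $u$, taken at $q=0$. Put $\Theta=v^{1/6}$.

**Lemma 3.** For $|q|\le1$ and $0\le u=t-s_0\le\Theta$,

$$\psi_n(t)=\mathbf 1_{n=n_y}\psi^0(u)+\lambda\sum_{n'}\int_{s_0}^tR_k(t-s)\,e^{iq(n-n')s}\,\psi_{n'}(s)\,ds+r_n(t),\tag{C1}$$

where $n'$ runs over the subsystems adjacent to $n$, and

$$\sum_n|r_n(t)|\le Ch\,[N(t)+e^{-\kappa u}]+C\int_{s_0}^te^{-\kappa(t-s)}\delta(s)N(s)\,ds+Z(t).\tag{C2}$$

Here $\|Z(t)\|_2\le e^{-v^{1/5}}$. We have $\delta(s)=\delta$, except that $\delta(s)=1$ for $s<s_0+t_*$ in case (W).

*Proof.* Use Eq. (A5) with $b=0$ and

$$G_s=\sum_xe^{i\mathbf p\cdot x}P_{t-s}\sigma_{(x,n)},$$

which has size $(\infty,e^{-\kappa(t-s)})$. Take half the difference of the expectations in the two copies, given $\eta$, and integrate over $s$. The sum over $x$ can first be truncated and the truncation then removed, since the damage has finite mean. The terms $\Gamma_s$ and $\mathcal E_s$ contribute errors allowed by Eq. (C2).

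Put $A_z=\sigma_zc_z^0\nabla_zG_s$ for $z$ in subsystem $n$. Expanding the rate (1) gives

$$(\bar L_s-L^0)G_s=-\lambda\sum_zA_z\sum_{z'}\overline{\sigma_{z'}}+\lambda^2\sum_z\sigma_zA_z\,\overline{\sigma_{z'}\sigma_{z''}}.\tag{C3}$$

Primes denote the partners of $z$. The last term occurs only for $f=2$.

By Eqs. (A3) and (A4),

$$\mu(A_z)=-e^{i\mathbf p\cdot x}\bigl[R_k(t-s)+O(e^{-\kappa(t-s)}/v)\bigr].$$

Moreover $\Delta/v=s+O(h)$ in the averaging window. Replacing $A_z$ by $\mu(A_z)$ in the first term of Eq. (C3) thus produces the integral in Eq. (C1), with allowed errors.

Let $Q$ be the rest of Eq. (C3). We bound its change when a spin $y'$ is flipped.

- If $y'$ lies in subsystem $n$, the change is a combination of the averages $\overline{\sigma_{z'}}$ and $\overline{\sigma_{z'}\sigma_{z''}}$. The supremum norms of the coefficients sum to at most $Ce^{-\kappa(t-s)}$.
- If $y'$ lies in an adjacent subsystem, the change is a bounded combination of $\overline{A_z-\mu(A_z)}$ and $\overline{\sigma_zA_z\sigma_{z''}}$. Here $z$ is the moving partner of $y'$, and $z''$ is the other partner of $z$.

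All four averages have zero mean under $\mu$. The first two have size $(1,1/\ell)$. The last two have size $e^{-\kappa(t-s)}(1,1/\ell)$, because both $z$ and $z''$ move whenever $\Delta$ changes.

Both copies lie between an all-plus and an all-minus process. In case (W) these start at $s_0$. In case (S) they start at $s_0-t_*$, and their spin at $y$ is reset to plus and minus, respectively, at $s_0$. By Lemma 2, every configuration between them satisfies

$$|\nabla_{y'}Q|\le Ce^{-\kappa(t-s)}\,[\delta(s)+Z_{y'}],$$

where $0\le Z_{y'}\le C$ and $\mathbb EZ_{y'}\le e^{-cv^{1/4}}$.

Now interpolate between the two copies, one damaged spin at a time, and sum over $n$. Each spin enters for at most three values of $n$. The terms $\delta(s)$ give the integral in Eq. (C2).

It remains to bound the sum of $Z_{y'}$ over the damage. The number of sites reachable in at most $v$ steps is polynomial in $v$. The expected damage outside this set is at most $e^{C\Theta-v}$. This gives the stated bound on $Z(t)$. ∎

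**A renewal bound.** Suppose that $0\le\Omega(t)\le Ce^{-\kappa t}$ and $\int\Omega\le1-\varepsilon/2$. Then the measure $\mathcal U=\sum_{j\ge0}\Omega^{*j}$ satisfies

$$\mathcal U([t,t+1])\le Ce^{-c\varepsilon t}.\tag{C4}$$

Indeed, for small $c$ the function $e^{c\varepsilon t}\Omega(t)$ is bounded and has mass at most one. Its mass on $[0,r]$ is at most $1/2$ for a fixed $r>0$. Its renewal measure therefore gives mass at most $2$ to every interval of length $r$.

**Proof of Theorem 1(a).** At $q=k=0$ we have $\sum_n\psi_n=N$. Summing Eq. (C1) gives a renewal inequality for $N$ with kernel

$$\Omega(t)=(1+Ch)\,[a\rho(t)+C\delta e^{-\kappa t}].$$

Its mass is at most $1-\varepsilon/2$, because $\delta\ll\varepsilon$.

In case (W), we bound $N$ by $e^{Ct_*}$ during the initial period of length $t_*$. Equation (C4) then gives

$$\bar N(u)\le\exp(Ct_*-c\varepsilon u)\tag{C5}$$

for $u\le\Theta$. The term $Z$ has been absorbed using $\Theta\ll v^{1/5}$.

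We have $t_*\le Cv^{1/20}\ln^2v$ and $\varepsilon\Theta\ge v^{7/60}$, so $t_*\ll\varepsilon\Theta$. Submultiplicativity therefore extends Eq. (C5) to all $u$, with a smaller $c$. Equation (A2) now gives the decay of $m$ and the uniqueness of the steady state. By uniqueness, this state is invariant under translations and spin reversal. ∎

In case (S) there is no initial period. The same argument in the $L^2$ norm gives

$$\|N(s_0+u)\|_2\le Ce^{-c\varepsilon u}.\tag{C6}$$

For $u>\Theta$ this follows from Eq. (C5).

Let $\psi_n^*$ solve Eq. (C1) with $r_n=0$. By Eqs. (C2) and (C6), $\|\sum_n|r_n|\|_2\le C\delta e^{-c\varepsilon u}$. Using $|R_k|\le R_0$ and Eq. (C4) with $\Omega=a\rho$, we obtain

$$\Bigl\|\sum_n|\psi_n-\psi_n^*|\Bigr\|_2\le C\delta\varepsilon^{-1}e^{-c\varepsilon u}\qquad(u\le\Theta).\tag{C7}$$

## Appendix D: Structure factor and second moments

**Proof of Theorem 1(b).** Let $d_t(y,z)$ be the probability, given $\eta=\sigma(-t)$, that damage created at $y$ at time $-t$ contains $z$ at time $0$.

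The conditional expectation of $\sigma_z(0)$ given the past is a martingale. By part (a) it starts from zero in the infinite past. It jumps by $-2\sigma_yd_t(y,z)$ when the spin $y$ flips. Hence

$$\langle\sigma_z\sigma_{z'}\rangle=4\int_0^\infty dt\sum_y\mathbb E\,[c_y\,d_t(y,z)\,d_t(y,z')]\ \ge0.\tag{D1}$$

By translation invariance,

$$S(q,k)=4\int_0^\infty dt\ \mathbb E\,[c_y|\Psi_t|^2],\qquad\Psi_t=\sum_ze^{i(qx_1/v+kY)}\,d_t(y,z).\tag{D2}$$

Here $y=(0,0)$, and in the 2d model we average with $y=(0,1)$.

The amplitude $\Psi_t$ is $\sum_n\psi_n(0)$ for $s_0=-t$, with weights $e^{ikn}$ in the 1+1d model. Let $\Psi_t^*$ be the same sum formed with $\psi_n^*$.

Iterating Eq. (C1) gives a sum over walks. Suppose a walk from $n_0=0$ jumps at times $s_l$ and then spends a time $t_l$ in $n_l$. Its phase is determined by $\sum_l(n_l-n_{l-1})s_l=-\sum_ln_lt_l$. Thus

$$\Psi_t^*=\int_{[0,t]}\mathcal W(dw)\,\psi^0(t-w),$$

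where $w=\sum_lt_l$ and $\mathcal W$ is the complex measure with Fourier transform $W(\omega)$. Starting in the other plane replaces $q$ by $-q$. This leaves $S_*$ unchanged, as the substitution $\omega\to-\omega$ shows.

We have $|\mathcal W|\le\sum_j(a\rho)^{*j}$. By Eqs. (A3) and (C4), the supremum norm and both components of the size of $\Psi_t^*$ are at most $Ce^{-c\varepsilon t}$.

We now make two replacements in Eq. (D2).

1. Replace $\Psi_t$ by $\Psi_t^*$. By Eqs. (C6) and (C7) this costs at most $C\delta\varepsilon^{-2}$. Times $t>\Theta$ contribute only $C\varepsilon^{-1}e^{-c\varepsilon\Theta}$.
2. Replace the steady state by $\mu$. We may average $c_y|\Psi_t^*|^2$ over $\lceil\ell\rceil$ translates along $e_1$ without changing either expectation. Lemma 2 applies to this average, so the total cost is at most $C\delta/\varepsilon$.

Under $\mu$, the partners of $y$ are independent of its subsystem and of each other, and have zero mean. So $c_y$ may be replaced by $c_y^0$. The Dirichlet form of the isolated dynamics gives

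$$4\,\mu\bigl(c_y^0\,\psi^0(u)\,\psi^0(u')^{\dagger}\bigr)=2R_k(u+u'),$$

where $\dagger$ denotes complex conjugation. Integrating $2R_k(2t-w-w')$ over $t\ge\max(w,w')$ gives $\Phi_k(|w-w'|)$. We arrive at

$$\iint\mathcal W(dw)\,\mathcal W(dw')^{\dagger}\,\Phi_k(|w-w'|)=S_*(q,k).\tag{D3}$$

The total error is at most $C\delta\varepsilon^{-2}=Ch\varepsilon^{-3}$. ∎

**Proof of Theorem 1(c).** The statement about $\chi$ follows from part (b) and Eq. (5). To compare second moments, we first bound the fourth derivatives.

By the path bounds and Eq. (A1),

$$\sum_zd_t(y,z)\,(x_1/v)^4\le C(1+t)^{4f}N+Ce^{-t},$$

where $N=\sum_zd_t(y,z)$. The same bound holds for $Y^4$ with $(1+t)^4$. Equations (D1) and (C6) then give

$$|\partial_q^4S(q,0)|\le C\varepsilon^{-1-4f},\qquad|\partial_k^4S(0,k)|\le C\varepsilon^{-5}.$$

The function $S_*$ obeys the same bounds. For $k$ this follows from Eq. (5). For $q$, use Eq. (D3). Walks of $j$ steps have total weight $a^j$, and the fourth moment of $\sum_ln_lt_l$ is at most $Cj^{4f}$. The integral over the other walk is bounded by Eq. (C4).

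Both $S(q,0)$ and $S_*(q,0)$ are even. Taylor's formula and part (b) give, for $0<q\le1$,

$$|\partial_q^2(S-S_*)(0,0)|\le C\bigl(h\varepsilon^{-3}q^{-2}+q^2\varepsilon^{-1-4f}\bigr).$$

With $q^4=h\varepsilon^{4f-2}$, the right side becomes $Ch^{1/2}\varepsilon^{-2-2f}$. By Sec. III A, $|\partial_q^2S_*(0,0)|$ is of order $\varepsilon^{-2f}$. The relative error is therefore at most

$$Ch^{1/2}\varepsilon^{-2}=Cv^{-1/8}\varepsilon^{-2}\le C\varepsilon^{1/2}.$$

The same calculation, with $f$ replaced by $1$ in the exponents, applies to $\partial_k^2$. Together with Sec. III A, this proves Eqs. (3) and (4). ∎
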